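\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\Tp}{T_{\mathrm{perc}}}
\renewcommand{\Cap}{\mathrm{Cap}}
\newcommand{\capa}{\mathrm{cap}}
\renewcommand{\d}{\mathrm{d}}

\title{Sharp tails for the percolation time in dynamic Boolean models}
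\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Balls with i.i.d.\ radii are centred at the points of a supercritical Poisson process in $\R^d$ and move as independent isotropic $\alpha$-stable processes. For all $d\ge2$ and $\alpha\in(0,2]$, we determine the logarithmic asymptotics of the probability that a target avoids the unbounded component up to time $t$. If $d>\alpha$, this probability is $e^{-\gamma t(1+o(1))}$ for a resting target, and at most $e^{-\gamma t}$, with the same $\gamma>0$, for every càdlàg target. For planar Brownian motion it is $\exp(-(4\pi I+o(1))\,t/\log t)$, where $I$ is the squared Hellinger distance to the non-percolating models. For constant radii, $I=(\sqrt\lambda-\sqrt{\lambda_c})^2$. This closes the gap left by Peres, Sinclair, Sousi and Stauffer and sharpens a theorem of Gracar, Jahnel, Lüchtrath and Vu, whose conjecture on fast targets we also decide. All upper bounds come from one functional inequality on Poisson space.

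\medskip\noindent
\textbf{AMS-MSC 2020}: Primary: 60K35; Secondary: 60D05, 60F10
\end{abstract}

\section{Introduction}
In a dynamic Boolean model, the centres of a Poisson collection of balls move independently of each other~\cite{BMW}. At each fixed time one sees ordinary continuum percolation, so there is an unbounded component when the intensity $\lambda$ exceeds a critical value $\lambda_c$. If the balls are the ranges of mobile devices, it is natural to ask how long a given target must wait to be in contact with this component. The waiting time $\Tp$ is called the \emph{percolation time}. Its tail is delicate, because the event in question involves infinitely many nodes and the dynamics has no spectral gap.

For Brownian motions and a constant radius, the question goes back to Sinclair and Stauffer~\cite{SS}. Peres, Sinclair, Sousi and Stauffer~\cite{PSSS} proved that $\P(\Tp>t)\le\exp(-ct/\log^{3+6/d}t)$ for a resting or Brownian target. Their lower bounds are $e^{-Ct}$ for $d\ge3$ and $e^{-Ct/\log t}$ for $d=2$. These come from the \emph{detection time}, the first time at which any ball covers the target.

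More recently, Gracar, Jahnel, Lüchtrath and Vu~\cite{GJLV} treated random radii and $\alpha$-stable motions with $\alpha<2$. Their Theorem~2.5 gives the bound $\exp(-c_ft/f(t))$ for every $f\to\infty$ and every target path with $|g(t)|=\exp(o(t/f(t)))$. They raise the problem of removing $f$, suggest that moving does not help the target, and conjecture a limiting rate for fast targets. Srinivasan, Dhara and Honnappa~\cite{SDH} allow interacting diffusions on compact manifolds and obtain stretched exponential bounds that are uniform over continuous targets.

In this work, we find the exact exponential order of the tail, including its constant, for all $d\ge2$, $\alpha\in(0,2]$ and $\lambda>\lambda_c$. The constant is a principal Dirichlet eigenvalue in the transient case and is explicit for planar Brownian motion. In both cases we show that resting is an optimal strategy on the exponential scale. The multiscale couplings of~\cite{PSSS,GJLV} are replaced by an estimate on the Dirichlet form of the particle system.

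Section~\ref{sec:results} introduces the model, states the results and discusses the method. Section~\ref{sec:proofs} contains the proofs.

\section{Setting and main results}\label{sec:results}
Let $d\ge2$, $\alpha\in(0,2]$, and let $R\ge0$ be a random variable with $0<\E R^d<\infty$. Let $X$ be the Lévy process with $\E e^{\mathrm i\langle\xi,X_t\rangle}=e^{-t|\xi|^\alpha}$. For $\alpha=2$ this is Brownian motion with generator $\Delta$. The \emph{nodes} start from a Poisson process of intensity $\lambda$ on $\R^d$. Node $i$ carries an independent copy $R_i$ of $R$, and its position $X^i_t$ has the increments of an independent copy of $X$. We write $B_r(x)$ for the open ball, $B_r=B_r(o)$ for the one at the origin, and
\[
\G_t:=\bigcup_iB_{R_i}(X^i_t).
\]
Let $\G_t^\infty$ be the union of the unbounded components of $\G_t$. The percolation time of a Borel path $g\colon[0,\infty)\to\R^d$ is
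\[
\Tp^g:=\inf\{t\ge0\colon g(t)\in\G_t^\infty\}.
\]
Probability spaces are completed, so that this is a random variable.

We combine intensity and radius law into the measure $\nu:=\lambda\P(R\in\cdot)$. For any finite measure $\mu$ on $[0,\infty)$ with finite $d$-th moment, consider the static Boolean model whose centres and radii have intensity $\d x\otimes\mu$. Let $\theta(\mu)$ be the probability that $o$ lies in an unbounded component, and say that $\mu$ \emph{percolates} if $\theta(\mu)>0$. We abbreviate $\theta=\theta(\nu)$. The critical intensity $\lambda_c$ is positive and finite~\cite{Gouere}, and \emph{we assume $\lambda>\lambda_c$ throughout}.

\subsection{Transient motions}
For $f$ in the Sobolev space $H^{\alpha/2}(\R^d)$ and $\eps\ge0$, put
\[
\en_\eps(f):=(2\pi)^{-d}\int(|\xi|^\alpha+\eps)|\hat f(\xi)|^2\,\d\xi .
\]
If $d>\alpha$, the capacity of the unit ball, $\Cap:=\inf\{\en_0(f)\colon f\ge1\text{ a.e.\ on }B_1\}$, is positive.

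\begin{theorem}[Transient case]\label{thm:transient}
Let $d>\alpha$. There exists $\gamma\in(0,\infty)$ such that the following holds.
\begin{enumerate}[(i)]
\item As $t\to\infty$, we have $\P(\Tp^o\ge t)=\exp(-\gamma t(1+o(1)))$.
\item For every càdlàg $g$ and all $t\ge0$,
\[
\P(\Tp^g\ge t)\le e^{-\gamma t}.
\]
With some $c>0$ in place of $\gamma$, this holds for all Borel $g$.
\item We have $\gamma\le\lambda\,\Cap\,\E R^{d-\alpha}$, and the ratio of the two sides tends to $1$ as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

Part (ii) is a percolation counterpart, on the exponential scale, of the fact that a resting target is the hardest to detect~\cite{PS,DSS}. The bound in Part (iii) is the decay rate for the detection time.

\begin{remark}
Since $f$ is arbitrary in~\cite[Theorem~2.5]{GJLV}, a diagonal argument turns that statement into an exponential bound, with an unspecified rate, for any single target of polynomial growth. What is new in Theorem~\ref{thm:transient} is the optimal rate, the absence of any growth condition, the case $\alpha=2$, and Part (iii). Our proof does not use that theorem.
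\end{remark}

\subsection{Planar Brownian motion}
The only remaining case is $d=\alpha=2$. Define
\[
I(\nu):=\inf\Big\{\int(1-\sqrt\phi)^2\,\d\nu\colon\ \phi\colon[0,\infty)\to[0,1]\text{ Borel},\ \phi\nu\text{ does not percolate}\Big\}.
\]
Constant functions $\phi$ show that $I(\nu)\le(\sqrt\lambda-\sqrt{\lambda_c})^2$, with equality if $R$ is deterministic.

\begin{theorem}[Planar case]\label{thm:planar}
Let $d=\alpha=2$. Then $I(\nu)>0$ and, as $t\to\infty$,
\[
\P(\Tp^g\ge t)\le\exp\Big(-\big(4\pi I(\nu)+o(1)\big)\frac t{\log t}\Big),
\]
uniformly over all Borel $g$. The matching lower bound holds if $g$ is bounded, and for the annealed probability if $g$ is an independent Brownian motion.
\end{theorem}

\begin{remark}
In~\cite{PSSS} the generator is $\Delta/2$ and the target carries a ball of its own. The ball can only shorten the percolation time, and our lower bound disconnects a large disc. Hence in that model
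\[
\P(\Tp>t)=\exp\Big(-\big(2\pi(\sqrt\lambda-\sqrt{\lambda_c})^2+o(1)\big)\frac t{\log t}\Big).
\]
Theorem~\ref{thm:planar} also shows that the extension to $\alpha=2$ sketched in~\cite[Remark~2.6]{GJLV} cannot hold for $d=2$.
\end{remark}

\subsection{Fast targets}
Let $g_\beta(t):=\beta te$ for a unit vector $e$. It is conjectured in~\cite[Section~2.4]{GJLV} that the exponential rate for $\Tp^{g_\beta}$ tends to $\log(1-\theta)$ as $\beta\to\infty$. This is false as stated, but true if the target is only observed at integer times.

\begin{theorem}[Fast targets]\label{thm:fast}
Let $d>\alpha$.
\begin{enumerate}[(i)]
\item We have $\lim_{\beta\to\infty}\limsup_{t\to\infty}\frac1t\log\P(\Tp^{g_\beta}\ge t)=-\infty$.
\item The probability $q_\beta(N):=\P(g_\beta(k)\notin\G_k^\infty\text{ for }k=1,\dots,N)$ is at least $(1-\theta)^N$, and
\[
\lim_{\beta\to\infty}\limsup_{N\to\infty}\tfrac1N\log q_\beta(N)=\log(1-\theta).
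\]
\end{enumerate}
\end{theorem}

\subsection{Discussion and outlook}
The upper bounds follow one strategy. To bound the tail, it suffices to show that a normalised function $F$ of the configuration has large Dirichlet energy if it nearly vanishes whenever $o$ percolates. Weighting the Poisson law by $F^2$ multiplies the conditional intensity by $h^2$, where $h$ is the factor by which $F$ changes when a node is added. The energy of $F$ is the mean one-particle energy of $h-1$. So if the energy is small, the weighted intensity is supercritical outside a random set of bounded volume. We reveal the nodes in random order and show that such a set cannot prevent percolation.

Several ingredients have precedents. Hitting times of \emph{local} increasing events in conservative particle systems were studied through principal Dirichlet eigenvalues in~\cite{AD,AF}. Operator norms were used for exit times in dynamical percolation in~\cite{HMP}. Revealing a weighted Poisson process in random order gives the Poisson--Föllmer process~\cite{BDM,KL}. The speed $t/\log t$ and a rate function of square-root type appear in the work of Cox and Griffeath on occupation times~\cite{CG}. Our lower bound uses a tilting similar to the one for disconnection by random interlacements in~\cite{LS}.

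Some questions remain open. We have no closed formula for $\gamma$, and we do not know its behaviour as $\lambda\downarrow\lambda_c$. We also do not know whether $\P(\Tp^g\ge t)\le\P(\Tp^o\ge t)$ holds for each finite $t$.

\section{Proofs}\label{sec:proofs}
\subsection{Prerequisite results on the static model}
Put $s_c(\mu):=\inf\{s>0\colon s\mu\text{ percolates}\}$, so that $s_c(\nu)<1$. We use the following known facts, in which $\mu((0,\infty))>0$.
\begin{enumerate}[(F1)]
\item We have $s_c(\mu|_{[0,n]})\to s_c(\mu)$ as $n\to\infty$~\cite[Corollary~1.6]{DT}.
\item If $\mu_n\to\mu$ weakly and all these measures live on one bounded interval, then $s_c(\mu_n)\to s_c(\mu)$~\cite[Theorem~3.7]{MR}.
\item If $\mu$ has bounded support and $s_c(\mu)>1$, the probability that $B_1$ is connected to $\partial B_L$ decays exponentially in $L$~\cite[Theorem~3.1]{Ziesche}.
\item Almost surely there is at most one unbounded component~\cite[Theorem~3.6]{MR}.
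\end{enumerate}

The \emph{classes of level $n$} are the intervals $\cR_j=[r_j,r_{j+1})$, where $r_j=j2^{-n}$ and $1\le j<n2^n$. We identify a non-negative vector $b=(b_j)$ with the measure $\sum_jb_j\delta_{r_j}$, and put $[\mu]_n:=(\mu(\cR_j))_j$. Thus $[\mu]_n$ is obtained by rounding radii down and discarding the extreme ones. By (F1) and (F2),
\begin{equation}\label{eq:approx}
s_c([\mu]_n)\downarrow s_c(\mu).
\end{equation}
In particular, $b^{(n)}:=(1-1/n)[\nu]_n$ percolates for large $n$. Moreover,
\begin{equation}\label{eq:theta}
\theta(b^{(n)})\to\theta .
\end{equation}
To see this, couple these models so that their open occupied sets increase to $\G_0$, and fix one that percolates. If $o\in\G_0^\infty$, then by (F4) a path in $\G_0$ joins $o$ to the unbounded component of that model. By compactness, the path is covered in the $n$-th model for all large $n$.

Given the level, write $\nu_j:=\nu(\cR_j)$ and $\cI:=\prod_j[0,\nu_j]$. For a finite set $\cB\subset\cI$, we call $a\in\cI$ \emph{$\cB$-deficient} if there is no $b\in\cB$ with $a\ge b$ coordinatewise.

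\begin{lemma}[Discretisation]\label{lem:discrete}
We have $I(\nu)>0$. For every $\zeta\in(0,1)$ there are a level and a finite set $\cB\subset\cI$ of percolating vectors such that every $\cB$-deficient $a$ satisfies
\[
\sum_j(\sqrt{\nu_j}-\sqrt{a_j})^2\ge(1-\zeta)I(\nu).
\]
\end{lemma}
\begin{proof}
Fix $n$ such that $b^{(n)}$ percolates. If $\phi\nu$ does not percolate, then $\int_{\cR_j}\phi\,\d\nu<(1-1/n)\nu_j$ for some $j$. The triangle inequality in $L^2(\cR_j,\nu)$ gives
\[
\int(1-\sqrt\phi)^2\,\d\nu\ge\big(1-\sqrt{1-1/n}\big)^2\min\{\nu_j\colon\nu_j>0\},
\]
so $I(\nu)>0$.

At level $n$, let $\cB_n$ consist of the percolating vectors with $b_j\in\{0,\nu_j/n,2\nu_j/n,\dots,\nu_j\}$ for all $j$. Suppose that for each $n$ some $\cB_n$-deficient $a^n$ violates the claim. Let $\phi_n=a_j^n/\nu_j$ on each class $\cR_j$ with $\nu_j>0$, and $\phi_n=1$ elsewhere. Then $\int(1-\sqrt{\phi_n})^2\,\d\nu<(1-\zeta)I(\nu)$. Along a subsequence, $\phi_n$ and $\phi_n':=(\phi_n-1/n)_+$ converge weakly in $L^2(\nu)$ to some $\phi$. Since $x\mapsto(1-\sqrt x)^2$ is convex,
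\[
\int(1-\sqrt\phi)^2\,\d\nu\le(1-\zeta)I(\nu).
\]
By deficiency, $[\phi_n'\nu]_n$ does not percolate, and hence neither does $[\phi_n'\nu]_k$ for $k\le n$. For fixed $k$, the latter vectors converge to $[\phi\nu]_k$, so $s_c([\phi\nu]_k)\ge1$. By~\eqref{eq:approx}, $\kappa\phi\nu$ does not percolate for any $\kappa<1$. Letting $\kappa\uparrow1$ gives $I(\nu)\le\int(1-\sqrt\phi)^2\,\d\nu$, a contradiction.
\end{proof}

\subsection{Prerequisite results on the dynamics}
The configuration $\eta_t:=\sum_i\delta_{(X_t^i,R_i)}$ is a stationary Markov process. Its marginal $\bP$ is the Poisson law on $S=\R^d\times[0,\infty)$ with intensity $m:=\d x\otimes\nu$. We write $\bP_b$ for the Poisson law with intensity $\d x\otimes b$, and $\bE,\bE_b$ for the expectations. Norms and scalar products refer to $L^2(\bP)$. Let $D_zF(\eta):=F(\eta+\delta_z)-F(\eta)$, and let $A$ be the set of configurations in which $o$ lies in an unbounded component.

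We also need the system with \emph{renewal rate} $\eps\ge0$. In it, each node additionally dies at rate $\eps$, and new nodes are born with space-time intensity $\eps\,m\otimes\d t$. It is again stationary under $\bP$. Its semigroup is denoted by $P^\eps_t$, and $P_t:=P_t^0$. The next lemma is a standard instance of second quantisation, cf.~\cite{Surgailis}.

\begin{lemma}[Dirichlet form]\label{lem:form}
The operators $P_t^\eps=e^{-t\mathcal L_\eps}$ form a strongly continuous self-adjoint semigroup on $L^2(\bP)$, and $P_tF\to\bE F$ in $L^2(\bP)$ as $t\to\infty$. The forms $\cE_\eps(F):=\|\mathcal L_\eps^{1/2}F\|^2$ have a common core $\cD$ of bounded functions, on which
\begin{equation}\label{eq:form}
\cE_\eps(F)=\bE\int\en_\eps\big(x\mapsto D_{(x,r)}F\big)\,\nu(\d r).
\end{equation}
\end{lemma}
\begin{proof}
Let $p_t$ be the semigroup of $X$, acting on the first coordinate of $S$. For $m$-integrable $v\colon S\to[-1,0]$, put $F_v(\eta):=e^{-m(v)}\prod_{z\in\eta}(1+v(z))$. Then
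\[
\bE[F_vF_w]=e^{m(vw)},\qquad P_t^\eps F_v=F_{e^{-\eps t}p_tv},\qquad D_zF_v=v(z)F_v .
\]
The $F_v$ span a dense subspace~\cite[Lemma~18.4]{LP}. Hence symmetry, strong continuity and the limit as $t\to\infty$ follow from the corresponding properties of $p_t$ on $L^2(m)$.

Let $\cD$ be the span of those $F_v$ with $\int\en_0(v(\cdot,r))\,\nu(\d r)<\infty$. Differentiating $\bE[F_vP_t^\eps F_w]$ at $t=0$ gives
\[
\cE_\eps(F_v,F_w)=e^{m(vw)}\int\en_\eps(v(\cdot,r),w(\cdot,r))\,\nu(\d r),
\]
and \eqref{eq:form} follows by bilinearity. Finally, $\cD$ contains $P_t^\eps F_v$ for all $v$ and $t>0$. It is therefore dense and invariant under the semigroup, and so it is a form core.
\end{proof}

Let $C_0,\dots,C_k$ be spatial translates of one event $C$, and let $t_0<\dots<t_k$ be at least $\delta$ apart. The Markov property and translation invariance give
\begin{equation}\label{eq:product}
\P(\eta_{t_i}\in C_i\text{ for all }i)\le\prod_{i=1}^k\|\1_{C_{i-1}}P^\eps_{t_i-t_{i-1}}\1_{C_i}\|\le\|\1_CP^\eps_{\delta/2}\|^{2k},
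\end{equation}
where indicators act by multiplication.

\begin{lemma}[From energy to tails]\label{lem:tail}
Let $c,M\in(0,\infty)$ and suppose that $\cE_\eps(F)+M\,\bE[F^2\1_A]\ge c\|F\|^2$ for all $F\in\cD$. Then the system with renewal rate $\eps$ satisfies $\P(\Tp^g\ge t)\le e^{-ct}$ for all Borel $g$ and $t\ge0$.
\end{lemma}
\begin{proof}
For $\delta\le1/M$, the hypothesis gives $1+\delta\mathcal L_\eps\ge\delta c+\1_{A^c}$ in the sense of forms. Inversion reverses this order, so
\[
P_\delta^\eps\le(1+\delta\mathcal L_\eps)^{-1}\le(\delta c+\1_{A^c})^{-1}.
\]
Hence $\|\1_{A^c}P^\eps_{\delta/2}\|^2=\|\1_{A^c}P^\eps_\delta\1_{A^c}\|\le(1+\delta c)^{-1}$. Applying~\eqref{eq:product} to the multiples of $\delta$ in $[0,t)$ yields $\P(\Tp^g\ge t)\le(1+\delta c)^{1-t/\delta}$. Now let $\delta\downarrow0$.
\end{proof}

For $V>0$, define
\[
\capa_\eps(V):=\inf\big\{\en_\eps(f)\colon f\in H^{\alpha/2}(\R^d),\ |\{|f|\ge1\}|\ge V\big\}.
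\]

\begin{lemma}[Capacities]\label{lem:cap}
If $d>\alpha$, then $\capa_0(|B_r|)=r^{d-\alpha}\Cap$. If $d=\alpha=2$ and $\eps>0$, then
\[
\capa_\eps(1)\ge\Big(1+\frac1{4\pi}\log(1+1/\eps)\Big)^{-1}.
\]
\end{lemma}
\begin{proof}
We have $\en_0(f)=\lim_{t\downarrow0}t^{-1}\int f(f-p_tf)\,\d x$, and the kernel of $p_t$ is radially decreasing. By Riesz's rearrangement inequality~\cite[Theorem~3.7]{LL}, replacing $f$ by the symmetric decreasing rearrangement of $|f|$ does not increase $\en_\eps$. So we may assume that $f\ge1$ on a ball $B$ of the prescribed volume. The first claim then follows by scaling. For the second, $|B|=1$, and the Cauchy--Schwarz inequality gives
\[
1\le\Big(\int_Bf\Big)^2\le\frac{\en_\eps(f)}{(2\pi)^2}\int\frac{|\hat\1_B(\xi)|^2}{|\xi|^2+\eps}\,\d\xi\le\en_\eps(f)\Big(\frac{\log(1+1/\eps)}{4\pi}+1\Big).
\]
In the last step we used $|\hat\1_B|\le1$ for $|\xi|\le1$, and Plancherel's identity for $|\xi|>1$.
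\end{proof}

We can now state the key inequality. Let $W_0\subset\R^d$ be a bounded box, possibly empty. A measurable function $\psi$ of the configuration is \emph{decreasing outside $W_0$} if it does not increase when nodes are added, or radii are enlarged, outside $W_0$. For such $\psi$, put
\[
\bar\psi(b):=\sup_\xi\bE_b\,\psi(\xi+\eta|_{W_0^c}),
\]
where $\xi$ runs over finite configurations with centres in $W_0$. If $W_0=\emptyset$, we call $\psi$ \emph{decreasing}, and $\bar\psi(b)=\bE_b\psi$.

\begin{prop}[Key inequality]\label{prop:key}
Fix $\eps\ge0$, a level, a vector $V=(V_j)$ of positive volumes and a finite set $\cB\subset\cI$. Let $\Lambda>0$ be such that
\[
\Phi(a):=\sum_j\capa_\eps(V_j)(\sqrt{\nu_j}-\sqrt{a_j})^2\ge\Lambda\qquad\text{for all $\cB$-deficient }a .
\]
If $\psi$ takes values in $[0,1]$ and is decreasing outside $W_0$, then every $F$ in the domain of $\cE_\eps$ satisfies
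\[
\bE[F^2\psi]\le\frac{\cE_\eps(F)}\Lambda+\|F\|^2\sum_{b\in\cB}e^{\langle V,b\rangle}\bar\psi(b).
\]
\end{prop}

The proof is postponed to Section~\ref{sec:key}. We record a special case for $d>\alpha$. Take $b=b^{(n)}$, $\cB=\{b\}$ and all $V_j$ equal to one number $v>0$. A deficient $a$ has $a_j<(1-1/n)\nu_j$ for some $j$. By Lemma~\ref{lem:cap}, there is therefore a constant $C_b$, independent of $v$, $W_0$ and $\psi$, such that
\begin{equation}\label{eq:special}
\bE[F^2\psi]\le C_b\,v^{-(1-\alpha/d)}\,\cE_0(F)+e^{\lambda v}\,\bar\psi(b)\,\|F\|^2 .
\end{equation}

\subsection{Proofs for transient motions}
For a measurable set $C$ of configurations and $t>0$, define the killed operator
\[
K_t^CF(\eta):=\E_\eta\big[F(\eta_t);\ \eta_s\notin C\text{ for all }s\in[0,t)\big].
\]

\begin{lemma}[Killed semigroup]\label{lem:killed}
The $K_t^C$ are positive semidefinite contractions on $L^2(\bP)$, and $K_t^C=(K_1^C)^t$.
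\end{lemma}
\begin{proof}
By the Markov property they form a semigroup of contractions. Once they are symmetric, they are positive semidefinite and non-increasing in $t$. The formula then holds for rational $t$, and by monotonicity for all $t>0$.

It remains to prove symmetry. Let $\eta_{s-}$ be the configuration of left limits. Time reversal on $[0,t]$ preserves the law of the system and exchanges the events
\[
E=\{\eta_s\notin C\text{ for all }s\in[0,t)\}\quad\text{and}\quad E'=\{\eta_{s-}\notin C\text{ for all }s\in(0,t]\}.
\]
So we need $E=E'$ almost surely. As their probabilities agree, it suffices to show $E'\subset E$ almost surely. Call $s$ \emph{regular} if $\eta_s\notin C$, or if $\eta_{(s+1/k)-}\in C$ for infinitely many $k$. The inclusion holds provided that $0$ and all jump times of all nodes are regular.

Time $0$ is almost surely regular, by Fatou's lemma and $\langle\1_C,(1-P_{1/k})\1_C\rangle\to0$. Now add an independent node whose starting point and radius are integrated against $m$. By the Mecke equation~\cite[Theorem~4.1]{LP}, time $0$ is almost everywhere regular for the enlarged system as well. The jump times of the added node are exhausted by countably many finite stopping times of its increments. Shifting time by one of them preserves the measure of the enlarged system, by the strong Markov property, the translation invariance of $m$ and the stationarity of the other nodes. These times are therefore regular almost everywhere. A second use of the Mecke equation shows that almost surely all jump times are regular.
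\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transient}]
\textbf{Step 1: An exponential bound.}
Take $n$ such that $b=b^{(n)}$ percolates, and $v$ so small that $c_0:=1-e^{\lambda v}(1-\theta(b))>0$. Inequality~\eqref{eq:special} with $\psi=\1_{A^c}$ gives
\[
c_0\|F\|^2\le C_b\,v^{-(1-\alpha/d)}\cE_0(F)+\bE[F^2\1_A].
\]
By Lemma~\ref{lem:tail}, there is $c>0$ such that $\P(\Tp^g\ge t)\le e^{-ct}$ for all Borel $g$ and all $t$.

\textbf{Step 2: The resting target.}
Define $\gamma:=-\log\|K_1^A\|$. Then $\P(\Tp^o\ge t)=\langle1,K_t^A1\rangle\le e^{-\gamma t}$. Conversely, let $F$ be bounded with $\|F\|=1$, and let $t\ge1$. Since $K^A_t$ preserves positivity, Jensen's inequality for the spectral measure of $F$ gives
\[
\|F\|_\infty^2\langle1,K_t^A1\rangle\ge\langle F,K_t^AF\rangle\ge\langle F,K_1^AF\rangle^t .
\]
The supremum of $\langle F,K_1^AF\rangle$ over such $F$ is $e^{-\gamma}$. This proves Part (i), and Step 1 shows that $\gamma\ge c$.

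Let $B_r(\Gamma_t)$ be the $r$-neighbourhood of the range of $X$ up to time $t$. The origin stays uncovered during $[0,t]$ with probability $\exp(-\lambda\E|B_R(\Gamma_t)|)$. Moreover, $t^{-1}\E|B_r(\Gamma_t)|\to r^{d-\alpha}\Cap$ by~\cite{Getoor}. For $t\ge1$, subadditivity bounds this quotient by $2\E|B_r(\Gamma_1)|\le C(1+r^d)$. By dominated convergence, $\gamma\le\lambda\,\Cap\,\E R^{d-\alpha}<\infty$.

\textbf{Step 3: Moving targets.}
Let $g$ be càdlàg and fix $t$. Choose right-continuous step functions $g_k$ with $|g_k-g|\le1/k$ on $[0,t]$. Let $C(s)$ be the set of configurations in which $g(s)$ lies in an unbounded component. Let $C_k(s)$ be the set of those in which the closed ball of radius $1/k$ around $g_k(s)$ does. Then $C_k(s)\subset C(s)$. As components are open, each element of $C(s)$ belongs to $C_k(s)$ for all large $k$. Put
\[
u_s(\eta_s):=\P\big(\eta_{s'}\notin C(s')\text{ for all }s'<s\mid\eta_s\big),
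\]
and define $u_s^k$ in the same way with $C_k$. By dominated convergence, $u_s^k\to u_s$ in $L^2(\bP)$, and $K_\tau^{C_k(s)}\to K_\tau^{C(s)}$ strongly for each $\tau>0$.

Suppose that $g_k$ is constant on $[s_1,s_2)$. By the Markov property and Lemma~\ref{lem:killed},
\[
u_s^k=(K_1^{C_k(s_1)})^{s-s_1}u_{s_1}^k\qquad\text{for }s\in(s_1,s_2].
\]
For $x\in(0,1]$, we have
\[
1-x^{2(s_2-s_1)}=\int_{s_1}^{s_2}2\log(1/x)\,x^{2(s-s_1)}\,\d s\ge\frac2\tau\int_{s_1}^{s_2}(1-x^\tau)\,x^{2(s-s_1)}\,\d s .
\]
The spectral theorem therefore yields
\[
\|u_{s_1}^k\|^2-\|u_{s_2}^k\|^2\ge\frac2\tau\int_{s_1}^{s_2}\big\langle u_s^k,(1-K_\tau^{C_k(s)})u_s^k\big\rangle\,\d s .
\]
Summing over the steps of $g_k$ extends this to all $0\le s_1<s_2\le t$. By translation invariance, $\|K_\tau^{C(s)}\|=e^{-\gamma\tau}$. Letting $k\to\infty$ and then $\tau\downarrow0$, we obtain
\[
\|u_{s_1}\|^2-\|u_{s_2}\|^2\ge2\gamma\int_{s_1}^{s_2}\|u_s\|^2\,\d s .
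\]
So $\|u_s\|$ is non-increasing and $\|u_{s_1}\|^2\ge(1+2\gamma(s_2-s_1))\|u_{s_2}\|^2$. Iterating along ever finer partitions gives $\|u_t\|\le e^{-\gamma t}$. Since $\P(\Tp^g\ge t)=\bE u_t\le\|u_t\|$, Part (ii) follows.

\textbf{Step 4: High intensities.}
We first note that, for fixed $r>0$ and $v<|B_r|$,
\begin{equation}\label{eq:peierls}
e^{sv}\big(1-\theta(s\delta_r)\big)\to0\qquad\text{as }s\to\infty .
\end{equation}
This is a Peierls argument. Tile $\R^d$ by cubes of diameter $\delta$, where $|B_{r-\delta}|>v$. Call a cube vacant if no centre lies within distance $r-\delta$ of its midpoint. All other cubes are covered. If $o$ does not percolate, some $*$-connected set of vacant cubes contains or surrounds the cube of $o$. There are at most $C^k$ candidate sets of $k$ cubes, and each contains at least $\max(1,k/C)$ cubes whose midpoints are $2r$ apart. Summing over $k$ gives $1-\theta(s\delta_r)\le C'e^{-s|B_{r-\delta}|}$ for large $s$, which proves~\eqref{eq:peierls}.

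Fix a level and $\zeta\in(0,1)$, and consider only the classes with $\P(R\in\cR_j)>0$. Put $V_j=|B_{(1-\zeta)r_j}|$. By~\eqref{eq:peierls}, there is $s$, independent of $\lambda$, such that $\sum_je^{sV_j}(1-\theta(s\delta_{r_j}))\le\zeta$. For large $\lambda$, the set $\cB=\{s\delta_{r_j}\}_j$ is contained in $\cI$. A $\cB$-deficient vector has all coordinates below $s$, so we may take
\[
\Lambda=\Cap\sum_j\big((1-\zeta)r_j\big)^{d-\alpha}(\sqrt{\nu_j}-\sqrt s)^2 .
\]
Proposition~\ref{prop:key} with $\psi=\1_{A^c}$ gives $\cE_0(F)+\Lambda\bE[F^2\1_A]\ge(1-\zeta)\Lambda\|F\|^2$. By Lemma~\ref{lem:tail}, $\gamma\ge(1-\zeta)\Lambda$, and so
\[
\liminf_{\lambda\to\infty}\frac\gamma\lambda\ge(1-\zeta)^{1+d-\alpha}\,\Cap\sum_jr_j^{d-\alpha}\,\P(R\in\cR_j).
\]
Letting $\zeta\downarrow0$ and the level tend to infinity completes Part (iii).
\end{proof}

\subsection{Proofs for planar Brownian motion}
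\begin{proof}[Proof of Theorem~\ref{thm:planar} (upper bound)]
Fix $\zeta>0$ with $(1-\zeta)\lambda>\lambda_c$, and put $\nu':=(1-\zeta)\nu$.

\textbf{Step 1: The system with renewal.}
In this step $\bP$ and $\cE_\eps$ refer to $\nu'$. Take $\cB$ from Lemma~\ref{lem:discrete} for $\nu'$, and let $\theta_0:=\min_{b\in\cB}\theta(b)>0$. Choose $V_j=1$ for all $j$. By Lemma~\ref{lem:cap}, Proposition~\ref{prop:key} applies with
\[
\Lambda_\eps:=\frac{(1-\zeta)I(\nu')}{1+\frac1{4\pi}\log(1+1/\eps)} .
\]
The function $P_T\1_A(\eta)=\P_\eta(\eta_T\in A)$ does not depend on the intensity, and $\psi:=\1\{P_T\1_A<\theta_0/2\}$ is decreasing. By Lemma~\ref{lem:form} applied to the intensity $b\in\cB$, we have $P_T\1_A\to\theta(b)$ in $L^2(\bP_b)$ as $T\to\infty$. We can thus fix $T$, independently of $\eps$, such that $\sum_be^{\langle V,b\rangle}\bE_b\psi\le\zeta$. Then, for $F\in\cD$,
\[
\bE[F^2\psi]\le\Lambda_\eps^{-1}\cE_\eps(F)+\zeta\|F\|^2 .
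\]
On the other hand, $\E(F(\eta_0)-F(\eta_T))^2=2\langle F,(1-P_T)F\rangle\le2T\cE_0(F)$ in the system without renewal. Hence
\[
\bE[F^2(1-\psi)]\le\frac2{\theta_0}\E\big[F(\eta_0)^2\1_A(\eta_T)\big]\le\frac4{\theta_0}\big(\bE[F^2\1_A]+2T\cE_0(F)\big).
\]
We add these bounds and use $\cE_0\le\cE_\eps$ to obtain
\[
(1-\zeta)\|F\|^2\le\Big(\frac1{\Lambda_\eps}+\frac{8T}{\theta_0}\Big)\cE_\eps(F)+\frac4{\theta_0}\bE[F^2\1_A].
\]
By Lemma~\ref{lem:tail}, the system with intensity $\nu'$ and renewal rate $\eps$ satisfies $\P(\Tp^g\ge t)\le e^{-c_\eps t}$ for all $g$ and $t$, where
\[
c_\eps:=\frac{1-\zeta}{\Lambda_\eps^{-1}+8T/\theta_0}\sim\frac{4\pi(1-\zeta)^2I(\nu')}{\log(1/\eps)}\qquad\text{as }\eps\downarrow0 .
\]

\textbf{Step 2: Removing the renewal.}
Given $t$, let $\eps=\zeta/t$. Independently for each node of the original system, switch it on at time $0$ with probability $1-\zeta$, at a uniform time in $[0,t]$ with probability $(1-\zeta)\zeta$, and never otherwise. Once on, a node is switched off for good at rate $\eps$. During $[0,t]$, the nodes that are on form exactly the system of Step 1. Discarding nodes can only increase the percolation time. So the original system satisfies $\P(\Tp^g\ge t)\le\exp(-c_{\zeta/t}\,t)$ for all $g$.

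Finally, if $\phi$ is admissible for $I(\nu')$, then $(1-\zeta)\phi$ is admissible for $I(\nu)$. The triangle inequality in $L^2(\nu)$ gives
\[
\sqrt{I(\nu)}\le\sqrt{I(\nu')}+\sqrt\lambda\,\big(1-\sqrt{1-\zeta}\big).
\]
Letting $t\to\infty$ and then $\zeta\downarrow0$ proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar} (lower bound)]
Put $\ell:=\log^2t$. We bound from below the probability that, at all times in $[0,t]$, no component joins $B_\ell$ to $\partial B_{2\ell}$. This suffices for bounded $g$. It also suffices for a Brownian target, which stays in $B_\ell$ with probability at least $c\exp(-Ct/\ell^2)=\exp(-o(t/\log t))$.

\textbf{Step 1: A subcritical profile.}
Fix $\zeta\in(0,1)$ and an admissible $\phi$ with $\int(1-\sqrt\phi)^2\,\d\nu\le I(\nu)+\zeta$. We may assume that $\phi\nu$ charges $(0,\infty)$. Otherwise we replace $\phi$ there by a constant in $(0,\lambda_c/\lambda)$, which lowers the integral. Choose $N$ such that $\phi\nu((0,N])>0$ and $\nu((N,\infty))\le\zeta$.

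For $\kappa\in(0,\zeta)$, let $\tilde\phi:=(1-\zeta)\phi+\kappa$, and let $\tilde\nu$ be the image of $\tilde\phi\nu|_{[0,N]}$ under $r\mapsto r+\kappa$. As $\kappa\downarrow0$, it converges weakly to $(1-\zeta)\phi\nu|_{[0,N]}$. By (F2), we can fix $\kappa$ such that $s_c(\tilde\nu)>1$. Since $|\tilde\phi-\phi|\le\zeta$,
\begin{equation}\label{eq:cost}
\int\big(1-\tilde\phi^{1/2}\big)^2\,\d\nu\le I(\nu)+\zeta+2\lambda\sqrt\zeta .
\end{equation}

\textbf{Step 2: Tilting the nodes of radius at most $N$.}
Let $L:=\sqrt t/\log t$. Consider the function that equals $1$ on $B_{5\ell}$, vanishes outside $B_{L/2}$ and is affine in $\log|x|$ in between. Mollifying it at scale $1$ gives a smooth $\chi\colon\R^2\to[0,1]$ with $\chi=1$ on $B_{4\ell}$, $\chi=0$ outside $B_L$, $|\nabla\chi|\le1/\ell$, and
\[
\int|\nabla\chi|^2\,\d x\le\frac{2\pi}{\log(L/10\ell)}=\frac{4\pi+o(1)}{\log t}.
\]
For $r\le N$, put $h_r:=1-(1-\tilde\phi(r)^{1/2})\chi\ge\sqrt\kappa$. Under the tilted law $\tilde\P$, the nodes with $r\le N$ start from a Poisson process of intensity $h_r(x)^2\,\d x\,\nu(\d r)$. They move during $[0,t]$ with generator $\Delta+2\nabla\log h_r\cdot\nabla$. This motion preserves $h_r^2\,\d x$, and its drift is bounded by $1$ for large $t$.

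If one Poisson intensity has density $f$ with respect to another, the relative entropy of the processes is the integral of $f\log f-f+1$. On path space, $f$ is here the value of $h_r^2$ at the starting point times the Girsanov density. By stationarity and~\eqref{eq:cost}, the relative entropy of $\tilde\P$ with respect to $\P$ is
\begin{align*}
\mathcal H&=\int_{[0,N]}\int\big(h_r^2\log h_r^2-h_r^2+1+t|\nabla h_r|^2\big)\,\d x\,\nu(\d r)\\
&\le\lambda\pi L^2+\big(4\pi+o(1)\big)\big(I(\nu)+\zeta+2\lambda\sqrt\zeta\big)\frac t{\log t}.
\end{align*}
Note that $L^2=o(t/\log t)$.

Let $E$ be the event that the following two conditions hold, for the nodes with $r\le N$, at every time $s\in[0,t)$ that is a multiple of $1/t$.
\begin{enumerate}[(a)]
\item During $[s,(s+1/t)\wedge t]$, a node located at $x$ at time $s$ moves by at most $\kappa$ if $|x|<4\ell$, and by at most $|x|-3\ell$ otherwise.
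\item The balls centred in $B_{4\ell}$ at time $s$, with radii enlarged by $\kappa$, do not join $B_\ell$ to $\partial B_{2\ell}$.
\end{enumerate}
For large $t$, on $E$, the balls with $r\le N$ do not join $B_\ell$ to $\partial B_{2\ell}$ at any time in $[0,t]$. Under $\tilde\P$, Gaussian tail bounds show that the expected number of violations of (a) is at most
\[
Ct^2\Big(\ell^2e^{-t\kappa^2/C}+\int_{|x|\ge4\ell}e^{-t(|x|-3\ell)^2/C}\,\d x\Big)\to0 .
\]
The enlarged balls in (b) have intensity $\d x\otimes\tilde\nu$ on $B_{4\ell}$. By (F3), condition (b) fails for some $s$ with probability at most $Ct^2\ell^2e^{-c\ell}\to0$. So $\tilde\P(E)\to1$, and the entropy inequality gives
\[
\log\P(E)\ge-\frac{\mathcal H+\log2}{\tilde\P(E)}\ge-\big(4\pi+o(1)\big)\big(I(\nu)+\zeta+2\lambda\sqrt\zeta\big)\frac t{\log t}.
\]

\textbf{Step 3: Keeping the larger balls away.}
Independently of $E$, no ball with $r>N$ meets $B_{3\ell}$ during $[0,t]$ with probability
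\[
\exp\Big(-\int_{(N,\infty)}\E|B_{r+3\ell}(\Gamma_t)|\,\nu(\d r)\Big).
\]
By Spitzer's asymptotics $\E|B_1(\Gamma_s)|\sim4\pi s/\log s$~\cite{Spitzer} and scaling,
\[
\E|B_\rho(\Gamma_t)|\le C\big(\rho^2+t/\log(2+t/\rho^2)\big),
\]
with an absolute constant $C$. For large $t$, the integrand is thus at most $C't/\log t$ if $r\le t^{1/4}$, and at most $C'\sqrt t\,r^2$ if $r>t^{1/4}$. The integral is therefore at most $C'\zeta t/\log t+O(\sqrt t)$. Multiplying the two probabilities and letting $\zeta\downarrow0$ finishes the proof.
\end{proof}

\subsection{Proofs for fast targets}
\begin{proof}[Proof of Theorem~\ref{thm:fast}]
\textbf{Part (i).}
Fix $b=b^{(n)}$ with $\theta(b)>0$, and an integer $N$. Let $E$ be the event that $g_\beta(k/N)\notin\G^\infty_{k/N}$ for $k=1,\dots,N$. Put $\psi(\eta):=\P_\eta(E)$, which is decreasing, and $JF(\eta):=\E_\eta[F(\eta_1);E]$. By the Cauchy--Schwarz inequality,
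\[
\langle G,P_1JF\rangle\le\bE[(P_1G)^2\psi]^{1/2}\|F\| .
\]
Since $\cE_0(P_1G)\le\|G\|^2$, inequality~\eqref{eq:special} gives
\[
\|P_1J\|^2\le C_b\,v^{-(1-\alpha/d)}+e^{\lambda v}\,\bE_b\psi .
\]
Each of the $N$ events defining $E$ can be approximated by one that depends only on the nodes starting in a bounded box. As $\beta\to\infty$, the translated boxes become disjoint, so $\bE_b\psi\to(1-\theta(b))^N$. Choosing $v$ large and then $N$ large, we make $\limsup_{\beta\to\infty}\|P_1J\|$ as small as we like. Observing the target only during every second unit interval gives $\P(\Tp^{g_\beta}>2k)\le\|P_1J\|^k$, by translation invariance. This proves Part (i).

\textbf{Part (ii).}
The lower bound is the Harris--FKG inequality~\cite[Theorem~20.4]{LP}. For the upper bound, fix $\zeta\in(0,\theta/2)$, and then $\delta\in(0,1)$ with $2\delta^\zeta\le1-\theta$. By~\eqref{eq:theta}, choose $b=b^{(n)}$ with $\theta(b)\ge\theta-\zeta$, and then $v$ with $C_bv^{-(1-\alpha/d)}\le\delta/2$. For a box $W_0$, define
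\[
\pi(\xi):=\bP_b(\xi+\eta|_{W_0^c}\notin A)\qquad\text{and}\qquad C:=\{\eta\colon\pi(\eta|_{W_0})\ge\delta e^{-\lambda v}/2\}.
\]
The event $C$ is decreasing and depends only on the nodes in $W_0$. By Lévy's zero-one law, we can fix $W_0$ such that $\bP_b(C)\le1-\theta+2\zeta$.

The function $\psi=\1_{A^c\setminus C}$ is decreasing outside $W_0$, and $\bar\psi(b)\le\delta e^{-\lambda v}/2$. Applying~\eqref{eq:special} to $P_{1/2}F$ shows that $\|\1_{A^c\setminus C}P_{1/2}\|^2\le\delta$. By~\eqref{eq:product}, the event $A^c\setminus C$, centred at the target, occurs at $k$ prescribed integer times with probability at most $\delta^{k-1}$.

To handle $C$, we discard nodes that were seen before, as in~\cite{SDH}. Call a node \emph{fresh} at time $k$ if $k$ is the first positive integer time at which it lies in $W_0+g_\beta(k)$. For different $k$, the fresh nodes form independent Poisson processes. By reversibility, their intensity in $W_0+g_\beta(k)$ is at least $(1-\sigma_\beta)m$, where
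\[
\sigma_\beta:=\sum_{i\ge1}\sup_{x\in W_0}\P(x+X_i\in W_0-\beta ie).
\]
Each term tends to $0$ as $\beta\to\infty$, and is $O(i^{-d/\alpha})$ uniformly in $\beta$. So $\sigma_\beta\le1/n$ for large $\beta$, and then the fresh nodes dominate $\bP_b$ in the box. Hence $C$, centred at the target, occurs at $k$ prescribed times with probability at most $(1-\theta+2\zeta)^k$.

If the target is missed $N$ times, then either $A^c\setminus C$ occurs at least $\zeta N$ times, or $C$ occurs at least $(1-\zeta)N$ times. For large $\beta$, therefore,
\[
q_\beta(N)\le2^N\delta^{\zeta N-1}+\binom N{\lceil(1-\zeta)N\rceil}(1-\theta+2\zeta)^{(1-\zeta)N}.
\]
The first term is at most $(1-\theta)^N/\delta$. Letting $N\to\infty$, $\beta\to\infty$ and $\zeta\downarrow0$, in this order, proves the claim.
\end{proof}

\subsection{Proof of the key inequality}\label{sec:key}
\begin{proof}[Proof of Proposition~\ref{prop:key}]
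Since $\cD$ is a core, we may assume that $F\in\cD$ and $\|F\|=1$. Let $\bQ:=F^2\bP$, with expectation $\bE_\bQ$.

\textbf{Step 1: Local intensity levels.}
For $F(\eta)\ne0$ and $r\in\cR_j$, define
\[
h(\eta,x,r):=\Big|\frac{F(\eta+\delta_{(x,r)})}{F(\eta)}\Big|,\qquad H(\eta,r):=\sup\big\{u\in[0,1]\colon|\{x\colon h(\eta,x,r)<u\}|\le V_j\big\}.
\]
Put $H=0$ if $F(\eta)=0$. By continuity of Lebesgue measure,
\begin{equation}\label{eq:defect}
|\{x\colon h(\eta,x,r)<H(\eta,r)\}|\le V_j .
\end{equation}
If $H<u<1$, then $|D_{(x,r)}F|\ge(1-u)|F|$ on a set of points $x$ of volume at least $V_j$. Letting $u\downarrow H$, we obtain
\[
\en_\eps\big(x\mapsto D_{(x,r)}F\big)\ge\capa_\eps(V_j)\,(1-H)^2F^2,
\]
which also holds trivially if $H=1$. Define $Z(\eta)\in\cI$ by $Z_j:=\int_{\cR_j}H(\eta,r)^2\,\nu(\d r)$. By the triangle inequality, $(\sqrt{\nu_j}-\sqrt{Z_j})^2\le\int_{\cR_j}(1-H)^2\,\d\nu$. So~\eqref{eq:form} gives
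\begin{equation}\label{eq:energy}
\bE_\bQ\,\Phi(Z)\le\cE_\eps(F).
\end{equation}

\textbf{Step 2: Revealing the nodes.}
Let $W\supset W_0$ be a bounded box and $W':=W\setminus W_0$. Give the nodes in $W_0$ the label $0$, and those in $W'$ independent uniform labels in $[0,1]$. We keep the notation $\bP,\bQ$ for the labelled laws. Let $\xi_s$ be the configuration of nodes in $W$ with label at most $s$, and let $\mathcal F_s:=\sigma(\xi_u\colon u\le s)$. Put
\[
\dot a(s):=\bE_\bQ[Z\mid\mathcal F_s]=\frac{\bE[F^2Z\mid\mathcal F_s]}{\bE[F^2\mid\mathcal F_s]},\qquad a(s):=\int_0^s\dot a(u)\,\d u,
\]
with $0/0:=0$. Integrating out the unrevealed Poisson points gives a version of $\dot a(s)$ that is a measurable, $\cI$-valued function of $(s,\xi_s)$. In particular, $a(s)$ depends only on $\xi_0$ and the labelled nodes with label less than $s$. As $\Phi$ is convex, Jensen's inequality and~\eqref{eq:energy} give $\bE_\bQ\Phi(a(1))\le\cE_\eps(F)$. By Markov's inequality,
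\begin{equation}\label{eq:deficient}
\bQ\big(a(1)\text{ is $\cB$-deficient}\big)\le\cE_\eps(F)/\Lambda .
\end{equation}

\textbf{Step 3: Spending a budget.}
Let $\psi_W(\xi):=\bE\,\psi(\xi+\eta|_{W^c})$. We claim that, for each $b\in\cB$,
\begin{equation}\label{eq:budget}
\bE_\bQ\big[\psi_W(\xi_1);\ a(1)\ge b\big]\le e^{\langle V,b\rangle}\bar\psi(b).
\end{equation}
For a finite configuration $\xi$ in $W$ and a non-negative vector $c$, define
\[
U(\xi,c):=e^{\langle V,c\rangle}\,\bE_c\,\psi_W(\xi+\eta|_{W'}).
\]
Expanding in the Poisson numbers of points shows that $U$ is smooth in $c$, with
\begin{equation}\label{eq:russo}
\partial_jU=V_jU+\int_{W'}D_{(x,r_j)}U\,\d x .
\end{equation}
Since $\psi$ is non-negative and decreasing outside $W_0$, we have $-U\le D_zU\le0$ for every $z$ with centre in $W'$. Moreover, $D_{(x,r)}U\le D_{(x,r_j)}U$ for $x\in W'$ and $r\in\cR_j$.

Let $c_j(s):=(b_j-a_j(s))_+$ and $Y_s:=U(\xi_s,c(s))$. The process $Y$ is bounded and absolutely continuous between its finitely many jumps. Thus
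\begin{equation}\label{eq:ito}
Y_1-Y_0=\sum_{(z,s)}D_zU(\xi_{s-},c(s))-\int_0^1\sum_j\dot a_j(s)\,\1\{c_j(s)>0\}\,\partial_jU\,\d s,
\end{equation}
where the first sum runs over the labelled nodes in $W'$. Here and below, $U$ is evaluated at $(\xi_s,c(s))$ unless stated otherwise.

Adding a node with label $s$ changes neither $\xi_{s-}$ nor $c(s)$. By the Mecke equation, the $\bQ$-expectation of the first sum in~\eqref{eq:ito} equals
\[
\int_0^1\bE\int F(\eta+\delta_z)^2\,D_zU\,m(\d z)\,\d s\le\int_0^1\sum_j\bE_\bQ\int_{\cR_j}\int_{W'}h^2\,D_{(x,r_j)}U\,\d x\,\nu(\d r)\,\d s .
\]
On the left, $z$ ranges over $W'\times[0,\infty)$. For the inequality we lowered each radius to $r_j$, and dropped the non-positive contributions of the event $\{F(\eta)=0\}$ and of radii outside the classes. By~\eqref{eq:defect} and~\eqref{eq:russo},
\[
\int_{W'}h^2D_{(x,r_j)}U\,\d x\le H^2\int_{W'\cap\{h\ge H\}}D_{(x,r_j)}U\,\d x\le H^2\Big(\int_{W'}D_{(x,r_j)}U\,\d x+V_jU\Big)=H^2\,\partial_jU .
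\]
The left-hand side is also non-positive, so it is at most $H^2\,\1\{c_j(s)>0\}\,\partial_jU$. Integrating over $r$, we bound the expected sum of jumps by
\[
\int_0^1\sum_j\bE_\bQ\big[Z_j\,\1\{c_j(s)>0\}\,\partial_jU\big]\,\d s .
\]
The factor multiplying $Z_j$ is $\mathcal F_s$-measurable, so $Z_j$ may be replaced by $\dot a_j(s)$. The result cancels the expectation of the integral in~\eqref{eq:ito}, and hence $\bE_\bQ Y_1\le\bE_\bQ Y_0$.

On $\{a(1)\ge b\}$ we have $c(1)=0$, so $Y_1=\psi_W(\xi_1)$. Since $b\in\cI$, a configuration with law $\bP$ can be obtained from one with law $\bP_b$ by adding nodes and enlarging radii. Applying this outside $W$ gives $Y_0=U(\xi_0,b)\le e^{\langle V,b\rangle}\bar\psi(b)$. As $Y_1\ge0$, this proves~\eqref{eq:budget}.

\textbf{Step 4: Conclusion.}
We have $\xi_1=\eta|_W$. Adding~\eqref{eq:deficient} and the bounds~\eqref{eq:budget} for all $b\in\cB$ yields
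\[
\bE\big[F^2\psi_W(\eta|_W)\big]\le\frac{\cE_\eps(F)}\Lambda+\sum_{b\in\cB}e^{\langle V,b\rangle}\bar\psi(b).
\]
As $W\uparrow\R^d$, martingale convergence gives $\psi_W(\eta|_W)\to\psi(\eta)$ almost surely under $\bP$. The proposition follows by dominated convergence.
\end{proof}

\end{document}
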